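\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dd}{\mathsf{d}}

\begin{document}

\title[Viscous Burgers equations]{A short derivation of viscous
Burgers equations from weakly asymmetric exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in all dimensions, of the entropy estimate by
which Jara, Landim and Tsunoda derived viscous Burgers equations from
weakly asymmetric exclusion processes. The main lemma of Jara and
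Menezes, on which that estimate rests, is deduced from the chain rule
for entropy and Bessel's inequality. No block averages, flows or
exponential moments are used.
\end{abstract}

\maketitle

\section{Introduction}

The viscous equations of fluid mechanics are expected to describe small
perturbations of the equilibrium states of particle systems. For
stochastic dynamics, results of this kind go back to Esposito, Marra and
Yau \cite{emy1,emy2}. They showed that in dimension $d\ge3$ a density
perturbation of size $1/n$ in the asymmetric exclusion process on a
torus of side $n$ follows a viscous Burgers equation.

Jara, Landim and Tsunoda \cite{jlt} reached all dimensions by weakening
the asymmetry. They compare the law of a gradient exclusion process with
the product measure of density $\alpha_0+\epsilon_nv(t,x/n)$, where $v$
solves a viscous Burgers equation. Their main theorem states that the
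relative entropy remains of order $n^{d-2}g_d(n)$, where
\[
g_1(n)=n,\qquad g_2(n)=\log n,\qquad g_d(n)=1\quad\text{for } d\ge3 .
\]
The purpose of this article is to give a simpler proof of that theorem.

The proof in \cite{jlt} follows Yau's method \cite{yau} and has two
parts. The first is an exact expansion of the entropy production in
products of centered occupation variables. The second is the main lemma
of Jara and Menezes \cite[Lemma 3.1]{jm}, which bounds the terms of
degree at least two by the entropy and the Dirichlet form. That lemma
carries the analytic difficulty and is quoted in \cite{jlt} without
proof. In \cite{jm} it is obtained by replacing a local product with a
product of two block averages. The replacement is made along a specially
constructed flow, and the resulting expressions are estimated through
the entropy inequality and concentration bounds for dependent variables.

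We simplify both parts. For the main lemma, we reveal the sites in
lexicographic order \emph{under the law of the process}, not under the
reference measure. Up to an error controlled by the entropy, a local
product then becomes a martingale difference $M_x$ times one centered
variable $\omega_x$. The correlation $E[M_x\omega_x]$ is the value at
$y=x$ of the function $y\mapsto E[M_x\omega_y]$, so it is bounded by a
discrete $H^1$ norm of this function. Since the $M_x$ are orthogonal,
Bessel's inequality bounds the sum of the squares of these norms by the
Dirichlet form and the entropy. Only second moments appear. As for the
expansion, its coefficients need not be computed exactly. A first-order
Taylor expansion in the chemical potential gives all that is required.

Several ingredients are borrowed. Lemma \ref{yau} is Yau's inequality in
the form of \cite[Lemma A.1]{jm}. The integration by parts in Lemma
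\ref{cond}, and the idea of moving an extremal site of a product into an
orthant free of the other sites, also come from \cite{jm}. Lemma
\ref{sob} is a standard bound of effective resistance type, and is a
dual counterpart of the energy bound in the flow lemma of \cite{jm}.
Combining the chain rule with Pinsker's inequality one coordinate at a
time is Marton's technique \cite{m1,m2}. The reference measure and the
splitting by degree are those of \cite{jlt}. What we believe to be new
is the orthogonality argument of Proposition \ref{corr}.

We finally mention some later work. Van Meurs, Tsunoda and Xu \cite{mtx}
derive an incompressible limit for several species through a spectral
gap estimate. Landim and Sethuraman \cite{ls} estimate the entropy of
gradient exclusion processes by a multiscale argument, based on a
logarithmic Sobolev inequality and the equivalence of ensembles. These
methods are designed for wider classes of models, and the bounds stated
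there are larger than $n^{d-2}g_d(n)$. The proofs of the bound
$n^{d-2}g_d(n)$ that we know, and its recent applications such as
\cite{zhao}, rely on the argument of \cite{jm}.

\section{Notation and results}

\subsection{Model}

Let $\T^d_n=(\Z/n\Z)^d$, $\T^d=(\R/\Z)^d$ and
$\Omega_n=\{0,1\}^{\T^d_n}$, and let $e_1,\dots,e_d$ be the unit
coordinate vectors. We write $\eta^{x,y}$ for the configuration $\eta$
with the values at $x$ and $y$ exchanged. Translations are given by
$(\tau_x\eta)_z=\eta_{x+z}$ and $(\tau_xg)(\eta)=g(\tau_x\eta)$. A
cylinder function $g$ is a function of finitely many coordinates. Its
mean under the Bernoulli product measure $\nu_\rho$ of density $\rho$ is
a polynomial, denoted by $\widetilde g(\rho)$.

Fix $\mm\in\R^d$ and positive cylinder functions $c_1,\dots,c_d$, with
$c_j$ independent of $\eta_0$ and $\eta_{e_j}$. We assume the gradient
condition: there are finitely many cylinder functions $g_{j,i}$ and
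finitely supported $m_{j,i}:\Z^d\to\R$ such that
\begin{equation}\label{grad}
J_j:=c_j\,[\eta_0-\eta_{e_j}]
=\sum_i\sum_{y}m_{j,i}(y)\,\tau_yg_{j,i},
\qquad \sum_ym_{j,i}(y)=0 .
\end{equation}
Put $\chi(\rho)=\rho(1-\rho)$ and
$h_{j,k}=-\sum_{i,y}y_k\,m_{j,i}(y)\,g_{j,i}$. The diffusivity $D$ and
the mobility $\sigma$ are the matrices
\[
D_{j,k}(\rho)=\widetilde h_{j,k}'(\rho),\qquad
\sigma_{j,k}(\rho)=\mathbf 1\{j=k\}\,\chi(\rho)\,\widetilde c_j(\rho).
\]

Let $a_n\uparrow\infty$ with $a_n/n\to0$, and set $\epsilon_n=1/a_n$.
The process has semigroup $S^n_t$ and generator
\begin{gather*}
L_nF(\eta)=\sum_{x\in\T^d_n}\sum_{j=1}^d r_{x,j}(\eta)\,
\{F(\eta^{x,x+e_j})-F(\eta)\},\\
r_{x,j}(\eta)=c_j(\tau_x\eta)\,
\{n^2+na_n\mm_j\,\eta_x(1-\eta_{x+e_j})\}.
\end{gather*}
Assume that $\sigma'(\alpha_0)=0$ for some $\alpha_0\in(0,1)$. Fix
$v_0\in C^{3+\beta}(\T^d)$, $0<\beta<1$, and let $v$ solve
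\begin{equation}\label{beq}
\partial_tv=\nabla\cdot[D(\alpha_0)\nabla v]
-\tfrac12\nabla\cdot[v^2\sigma''(\alpha_0)\,\mm],
\qquad v(0,\cdot)=v_0 .
\end{equation}
Set $u^n_t=\alpha_0+\epsilon_nv(t,\cdot)$, and let $\nu^n_t$ be the
product measure on $\Omega_n$ under which $\eta_x$ has mean
$u^n_t(x/n)$.

As in \cite{jlt}, $n$ is taken large throughout. Since $v$ is bounded
(Lemma \ref{pde}), there are then constants $\delta,c_*,c^*>0$ such that
\begin{equation}\label{ell}
\delta\le u^n_t\le1-\delta,\qquad c_*n^2\le r_{x,j}\le c^*n^2 .
\end{equation}

\subsection{Main results}

The relative entropy is $H_n(\mu|\nu)=E_\mu[\log(d\mu/d\nu)]$. The
following is \cite[Theorem 2.2]{jlt}.

\begin{theorem}\label{main}
Suppose that $n^2\epsilon_n^4\le C_0\,g_d(n)$, and let $\mu^n$ be
probability measures on $\Omega_n$ with
$H_n(\mu^n|\nu^n_0)\le C_1n^{d-2}g_d(n)$. For each $T>0$ there is
$C_2=C_2(T,v_0,C_0,C_1)<\infty$ such that
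\[
H_n(\mu^nS^n_t|\nu^n_t)\le C_2\,n^{d-2}g_d(n),\qquad 0\le t\le T .
\]
\end{theorem}

The convergence of the density perturbation \cite[Corollary 2.3]{jlt}
follows. We center it as in the introduction of \cite{jlt}, and obtain
it in $L^2$ with a rate.

\begin{corollary}\label{cor}
Under the same hypotheses, for each bounded $G:\T^d\to\R$, cylinder
function $\Psi$ and $T>0$, there is $C<\infty$ such that, for $t\le T$,
\[
E_{\mu^nS^n_t}\bigg[\Big(\frac1{n^d\epsilon_n}\sum_{x\in\T^d_n}G(x/n)
\big\{\tau_x\Psi-\widetilde\Psi(u^n_t(x/n))\big\}\Big)^2\bigg]
\le\frac{C\,g_d(n)}{n^2\epsilon_n^2}.
\]
In particular, the left-hand side tends to zero if
$g_d(n)\ll n^2\epsilon_n^2$.
\end{corollary}

\begin{remark}
In \cite{jlt} the $c_j$ take values in $\R_+$. We read this as strict
positivity. The original proof needs it as well, because
\cite[Lemma 3.1]{jlt} bounds the dissipation by a Dirichlet form with
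constant rates.
\end{remark}

Section \ref{s3} reduces the theorem to a bound on local correlations.
Section \ref{s4} proves this bound and the two results above. Section
\ref{s5} records the classical regularity of the solution of
\eqref{beq}, and Section \ref{s6} contains the Taylor expansion used in
Section \ref{s3}. From now on $T$ is fixed and $t\le T$. Unless
otherwise stated, $C$ and the constants in $O(\cdot)$ depend only on the
model, $v_0$ and $T$.

\section{Entropy production}\label{s3}

For a density $f$ with respect to a probability measure $\nu$, let
\[
I(f;\nu)=\sum_{x,j}I_{x,j},\qquad
I_{x,j}=E_\nu\Big[\Big(\sqrt{f(\eta^{x,x+e_j})}-\sqrt{f(\eta)}\Big)^2\Big].
\]
Let $L^*_t$ be the adjoint of $L_n$ in $L^2(\nu^n_t)$, and put
$V_t=L^*_t\mathbf 1-\partial_t\log\nu^n_t$. Both terms of $V_t$ have
mean zero under $\nu^n_t$.

\begin{lemma}\label{yau}
Let $\mu$ have full support, $\mu_t=\mu S^n_t$ and
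$f_t=d\mu_t/d\nu^n_t$. Then
\[
\frac d{dt}H_n(\mu_t|\nu^n_t)\le-c_*n^2I(f_t;\nu^n_t)+E_{\mu_t}[V_t].
\]
\end{lemma}

\begin{proof}
The derivative equals
$E_{\nu^n_t}[f_tL_n\log f_t]-E_{\mu_t}[\partial_t\log\nu^n_t]$. For
$a,b>0$,
\[
a\log(b/a)\le2\sqrt a\,(\sqrt b-\sqrt a)=b-a-(\sqrt b-\sqrt a)^2 .
\]
By \eqref{ell}, the first expectation is therefore at most
$E_{\nu^n_t}[L_nf_t]-c_*n^2I(f_t;\nu^n_t)$. Finally,
$E_{\nu^n_t}[L_nf_t]=E_{\mu_t}[L^*_t\mathbf 1]$.
\end{proof}

Given a product measure $\nu$ on $\Omega_n$ with means $u_x\in(0,1)$,
set
\[
\omega_x=\frac{\eta_x-u_x}{\chi(u_x)},\qquad
\omega(A)=\prod_{x\in A}\omega_x .
\]
The functions $\omega(A)$ form an orthogonal basis of $L^2(\nu)$, and
every $F$ expands as
\begin{equation}\label{four}
F=\sum_{A\subset\T^d_n}\widehat F(A)\,\omega(A),\qquad
\widehat F(A)=E_\nu\Big[F\prod_{x\in A}(\eta_x-u_x)\Big].
\end{equation}
Fix a cube $\Gamma\subset\Z^d$ containing $0$, the $e_j$, and the
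supports of all $c_j$ and $g_{j,i}$. We call $F$ a \emph{local sum of
size $s$} if $F=\sum_xF_x$, where $F_x$ depends only on the sites of
$\Gamma+x$ and $|F_x|\le Cs$. Note that $\widehat F_x(A)=0$ unless
$A\subset\Gamma+x$. Hence, for a local sum of size $s$ and
$A\ne\varnothing$,
\begin{equation}\label{loc}
|\widehat F(A)|\le Cs,\qquad
\widehat F(A)=0\ \text{ unless $A$ lies in a translate of $\Gamma$.}
\end{equation}

The next lemma, proved in Section \ref{s6}, is all we need to know about
$V_t$. Let $\kappa_n=\epsilon_n^2+1/n$.

\begin{lemma}\label{struct}
The function $V_t$ is a local sum of size $1$. With respect to
$\nu^n_t$, its coefficients of degree one satisfy
$|\widehat V_t(\{x\})|\le C\kappa_n$.
\end{lemma}

Since $\widehat V_t(\varnothing)=0$, it follows that for every
probability measure $\mu$,
\begin{equation}\label{red}
E_\mu[V_t]\le C\kappa_n\sum_x\big|E_\mu[\omega_x]\big|
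+C\sum_{A\subset\Gamma,\,|A|\ge2}\ \sum_x\big|E_\mu[\omega(A+x)]\big| .
\end{equation}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{s4}

The first three results of this section do not involve the dynamics. Let
$\nu$ be a product measure whose means satisfy
\begin{equation}\label{hyp}
\delta\le u_x\le1-\delta,\qquad |u_{x+e_j}-u_x|\le K/n ,
\end{equation}
and let $\mu=f\nu$ be any probability measure. Write $H=H_n(\mu|\nu)$,
$I=I(f;\nu)$, and $\|\cdot\|$ for the norm of $L^2(\mu)$. In these three
results the constants depend only on $d$, $\delta$, $K$ and the set $A$
of Proposition \ref{corr}.

Let $\ell=\lfloor n/3\rfloor$ and $\Lambda=\{0,\dots,\ell-1\}^d$.
Identify $\T^d_n$ with the cube $\{-\ell,\dots,n-\ell-1\}^d$, equipped
with the lexicographic order $\prec$. Let $\F_y$ be the $\sigma$-field
generated by $\{\eta_x:x\prec y\}$, and define
\[
p_y=E_\mu[\,\omega_y\,|\,\F_y],\qquad
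q_{y,j}=E_\mu[\,\omega_{y+e_j}-\omega_y\,|\,\F_y].
\]
Here $q_{y,j}$ is defined only when $y$ and $y+e_j$ both lie in the
cube, so that $y\prec y+e_j$. Conditional expectations are set to zero
on $\mu$-null atoms.

\begin{lemma}\label{cond}
We have
\[
\sum_y\|p_y\|^2\le CH,\qquad
\sum_{y,j}\|q_{y,j}\|^2\le C\,(I+n^{-2}H).
\]
\end{lemma}

\begin{proof}
Under $\mu$, given $\F_y$, the variable $\eta_y$ is Bernoulli with mean
$u_y+\chi(u_y)p_y$. By the chain rule, $H$ is the sum over $y$ of the
expected entropy of this law relative to the Bernoulli law of mean
$u_y$. Pinsker's inequality gives $H\ge2\sum_y\chi(u_y)^2\|p_y\|^2$,
which is the first bound.

Let $z=y+e_j$ and $q=q_{y,j}$. Checking the four values of
$(\eta_y,\eta_z)$ shows that
\[
\omega_z-\omega_y=\frac{(1-\eta_y)\eta_z}{(1-u_y)u_z}
-\frac{\eta_y(1-\eta_z)}{u_y(1-u_z)}+(u_y-u_z)\,\omega_y\omega_z .
\]
Let $f^{ab}$ be $f$ with $(\eta_y,\eta_z)$ frozen at $(a,b)$. Multiply
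the identity by $q$ and integrate against $\mu$. As $q$ does not depend
on $\eta_y,\eta_z$, and $q\omega_y$ is $\F_z$-measurable,
\[
\|q\|^2=E_\nu[\,q\,(f^{01}-f^{10})]+(u_y-u_z)\,E_\mu[\,q\,\omega_y\,p_z].
\]
Each value of $(\eta_y,\eta_z)$ has $\nu$-probability at least
$\delta^2$, so
\[
E_\nu\big[(\sqrt{f^{01}}-\sqrt{f^{10}})^2\big]\le\delta^{-2}I_{y,j},
\qquad
E_\nu\big[q^2(\sqrt{f^{01}}+\sqrt{f^{10}})^2\big]\le2\delta^{-2}\|q\|^2 .
\]
The Cauchy--Schwarz inequality now yields
$\|q\|\le C(I_{y,j}^{1/2}+n^{-1}\|p_z\|)$. Square, sum over $y$ and $j$,
and use the first bound.
\end{proof}

The factor $g_d(n)$ comes from the following inequality.

\begin{lemma}\label{sob}
For every $\phi:\Lambda\to\R$,
\[
\phi(0)^2\le Cg_d(n)\Big\{\sum_{j}\sum_{y,\,y+e_j\in\Lambda}
[\phi(y+e_j)-\phi(y)]^2+n^{-2}\sum_{y\in\Lambda}\phi(y)^2\Big\}.
\]
\end{lemma}

\begin{proof}
The functions $\psi_k(y)=\prod_j\cos(\pi k_j(y_j+\frac12)/\ell)$,
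$k\in\Lambda$, form an orthogonal eigenbasis of the graph Laplacian of
$\Lambda$. The eigenvalues are
$4\sum_j\sin^2(\pi k_j/2\ell)\ge|k|^2/n^2$, and
$\sum_y\psi_k(y)^2\ge(\ell/2)^d$. Thus, if $\phi=\sum_k\phi_k\psi_k$,
the expression in braces is at least
$(\ell/2)^dn^{-2}\sum_k(1+|k|^2)\phi_k^2$. On the other hand,
\[
\phi(0)^2\le\sum_{k\in\Lambda}\frac1{1+|k|^2}\
\sum_{k\in\Lambda}(1+|k|^2)\phi_k^2 ,
\]
and the first sum is at most $C\sum_{r=1}^nr^{d-3}\le Cn^{d-2}g_d(n)$.
\end{proof}

We can now prove the main lemma of Jara and Menezes, in the form used in
\cite[Proposition 4.2]{jlt}.

\begin{proposition}\label{corr}
Let $A\subset\Z^d$ be finite, with $|A|\ge2$. For all $n\ge n_0(A)$ and
$0<\gamma\le1$,
\[
\sum_{x\in\T^d_n}\big|E_\mu[\omega(A+x)]\big|
\le\gamma n^2I+CH+C\gamma^{-1}n^{d-2}g_d(n).
\]
\end{proposition}

\begin{proof}
Translate $A$ so that its last element in the lexicographic order is
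$0$. Let $w$ be the next to last element and $B=A\setminus\{w,0\}$. The
torus is covered by $4^d$ translates of $\Lambda$, and translating $\mu$
and $\nu$ together preserves \eqref{hyp}, $H$ and $I$. It is therefore
enough to bound the sum over $x\in\Lambda$. For such $x$ and large $n$,
the sets $A+x$ and $\Lambda+x$ lie in the cube with which we identified
the torus.

For $x\in\Lambda$, let
\[
M_x=\omega(B+x)\,(\omega_{x+w}-p_{x+w}).
\]
This variable is bounded by $C$, depends only on the sites
$\preceq x+w$, and satisfies $E_\mu[M_x|\F_{x+w}]=0$. The $M_x$ are thus
orthogonal in $L^2(\mu)$, and Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_{x\in\Lambda}E_\mu[M_xF]^2\le C\|F\|^2
\qquad\text{for all } F:\Omega_n\to\R .
\end{equation}

Define $\phi_x(y)=E_\mu[M_x\omega_y]$ for $y\in\Lambda+x$. Conditioning
on $\F_x$, we get
\[
E_\mu[\omega(A+x)]=\phi_x(x)+E_\mu[\,\omega(B+x)\,p_{x+w}\,p_x].
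\]
The last term is at most $C\|p_{x+w}\|\,\|p_x\|$ in absolute value. By
Lemma \ref{cond}, these bounds add up to at most $CH$.

It remains to estimate $\phi_x(x)$. Every $y\in\Lambda+x$ comes after
$x+w$, so $M_x$ is $\F_y$-measurable. Hence, on $\Lambda+x$,
\[
\phi_x(y)=E_\mu[M_x\,p_y],\qquad
\phi_x(y+e_j)-\phi_x(y)=E_\mu[M_x\,q_{y,j}].
\]
Apply Lemma \ref{sob} to $\phi_x(x+\cdot)$ and extend the resulting sums
of squares to all $y$:
\[
\phi_x(x)^2\le Cg_d(n)\Big\{\sum_{y,j}E_\mu[M_x\,q_{y,j}]^2
+n^{-2}\sum_yE_\mu[M_x\,p_y]^2\Big\}.
\]
Now sum over $x$. By \eqref{bessel} and Lemma \ref{cond},
\[
\sum_{x\in\Lambda}\phi_x(x)^2
\le Cg_d(n)\Big\{\sum_{y,j}\|q_{y,j}\|^2+n^{-2}\sum_y\|p_y\|^2\Big\}
\le Cg_d(n)\,(I+n^{-2}H).
\]
Consequently, by the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{x\in\Lambda}|\phi_x(x)|
&\le C\big\{n^{d-2}g_d(n)\,(n^2I+H)\big\}^{1/2}\\
&\le4^{-d}\gamma\,(n^2I+H)+C\gamma^{-1}n^{d-2}g_d(n).\qedhere
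\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ have full support, $\mu_t=\mu S^n_t$ and
$H(t)=H_n(\mu_t|\nu^n_t)$. By \eqref{ell} and Lemma \ref{pde}, $\nu^n_t$
satisfies \eqref{hyp} uniformly in $n$ and $t\le T$, so the results
above apply to the pair $(\mu_t,\nu^n_t)$. As
$|E_{\mu_t}[\omega_x]|\le\|p_x\|$, Lemma \ref{cond} bounds the first
term of \eqref{red} by $C(n^d\kappa_n^2+H(t))$. To the second term we
apply Proposition \ref{corr}, with $\gamma$ a constant so small that the
Dirichlet forms add up to at most $c_*n^2I$. Since
$n^d\kappa_n^2\le2n^d\epsilon_n^4+2n^{d-2}$, Lemma \ref{yau} yields
\[
H'(t)\le C\big\{H(t)+n^{d-2}g_d(n)+n^d\epsilon_n^4\big\}.
\]
By Gronwall's lemma, for $t\le T$,
\[
H_n(\mu S^n_t|\nu^n_t)\le
C\big\{H_n(\mu|\nu^n_0)+n^{d-2}g_d(n)+n^d\epsilon_n^4\big\}.
\]
Both sides are continuous in $\mu$, so this holds for every initial law.
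For $\mu=\mu^n$, the right-hand side is at most
$C(C_1+1+C_0)\,n^{d-2}g_d(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\mu=\mu^nS^n_t$ and $\nu=\nu^n_t$, and let the constants depend
also on $G,\Psi,C_0,C_1$. After enlarging $\Gamma$, the function
$X=\sum_xG(x/n)\tau_x\Psi$ is a local sum of size $1$. Group the terms
of its expansion \eqref{four} by the last site of $A$. By \eqref{loc},
this gives $X-E_\nu[X]=\sum_y\xi_y\omega_y$, where $\xi_y$ is
$\F_y$-measurable and $|\xi_y|\le C$. The variables
$\xi_y(\omega_y-p_y)$ are bounded and orthogonal in $L^2(\mu)$. Hence,
by Lemma \ref{cond} and Theorem \ref{main},
\[
\|X-E_\nu[X]\|\le Cn^{d/2}+C\sum_y\|p_y\|
\le Cn^{d/2}(1+H^{1/2})\le Cn^{d-1}g_d(n)^{1/2}.
\]
Moreover
$E_\nu[X]=\sum_xG(x/n)\widetilde\Psi(u^n_t(x/n))+O(n^{d-1})$ by
\eqref{hyp}. Divide by $n^d\epsilon_n$ and square.
\end{proof}

\section{The viscous Burgers equation}\label{s5}

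We first check that \eqref{beq} is parabolic. Let $\dd_zg$ be the value
of $g$ with $\eta_z$ set to $1$ minus its value with $\eta_z$ set to
$0$. The mean of a cylinder function $g$ under a product measure is
affine in the density at each site $z$, with slope $E[\dd_zg]$.
Therefore
\begin{equation}\label{russo}
\widetilde g'(\rho)=\sum_zE_{\nu_\rho}[\dd_zg].
\end{equation}
Apply the linear map $g\mapsto-\sum_zz_kE_{\nu_\rho}[\dd_zg]$ to both
expressions for $J_j$ in \eqref{grad}. In the first, only $z=e_j$
contributes, and we get $\mathbf 1\{j=k\}\,\widetilde c_j(\rho)$. In the
second we get $D_{j,k}(\rho)$, by \eqref{russo} and because each
$m_{j,i}$ has total mass zero. This is the Einstein relation
\cite[Proposition 5.7]{jlt}. In particular, $D(\alpha_0)$ is diagonal
with positive entries. With $\partial_j=\partial/\partial\theta_j$,
equation \eqref{beq} is thus the uniformly parabolic equation
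\begin{equation}\label{beq2}
\partial_tv=\sum_{j,k}D_{j,k}(\alpha_0)\,\partial_j\partial_kv
-\sum_j\mm_j\,\sigma''_{j,j}(\alpha_0)\,v\,\partial_jv .
\end{equation}

We use the same classical fact about this equation as \cite{jlt}.

\begin{lemma}\label{pde}
For $v_0\in C^{3+\beta}(\T^d)$, equation \eqref{beq} has a unique
classical solution, and $|v|\le\|v_0\|_\infty$. The function
$\partial_tv$ and the spatial derivatives of $v$ of order at most three
are continuous on $[0,T]\times\T^d$.
\end{lemma}

The bound on $|v|$ is the maximum principle. Existence and uniqueness in
the parabolic H\"older class of order $2+\beta$ are in
\cite[Chapter V, \S\S6, 8]{lsu}. Regarding \eqref{beq2} as a linear
equation with drift proportional to $v$, the Schauder estimate
\cite[Theorem IV.5.1]{lsu} raises the order to $3+\beta$.

\section{The adjoint generator}\label{s6}

Fix $t\le T$. Write $\nu=\nu^n_t$, $u_x=u^n_t(x/n)$, and let
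$\lambda=\log[u^n_t/(1-u^n_t)]$ be the chemical potential. By Lemma
\ref{pde}, the spatial derivatives of $\lambda$ of order one, two and
three are $O(\epsilon_n)$, and
\begin{equation}\label{lam}
\partial\lambda=\frac{\epsilon_n}{\chi(\alpha_0)}\,\partial v
+O(\epsilon_n^2)\qquad\text{for }
\partial=\partial_t,\ \partial_j,\ \partial_j\partial_k .
\end{equation}
Let $s_j(\theta)=\lambda(\theta+e_j/n)-\lambda(\theta)$. Then $s_j$ and
its first two spatial derivatives are $O(\epsilon_n/n)$, and
\begin{equation}\label{sj}
ns_j=\partial_j\lambda+O(\epsilon_n/n),\qquad
n\,\partial_ks_j=\partial_j\partial_k\lambda+O(\epsilon_n/n).
\end{equation}
We write $F\simeq F'$ if $F-F'$ is a local sum of size $\kappa_n$. By
\eqref{loc}, it is enough to prove Lemma \ref{struct} with $V_t$
replaced by some $W\simeq V_t$.

\begin{proof}[Proof of Lemma \ref{struct}]
Since $\nu(\eta)$ is proportional to $\exp\sum_x\lambda(x/n)\eta_x$, we
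have $\partial_t\log\nu=\sum_x\partial_t\lambda(x/n)(\eta_x-u_x)$ and
\[
L^*_t\mathbf 1=\sum_{x,j}\Big\{r_{x,j}(\eta^{x,x+e_j})\,
e^{s_j(x/n)(\eta_x-\eta_{x+e_j})}-r_{x,j}(\eta)\Big\}.
\]
Here $r_{x,j}(\eta^{x,x+e_j})=n^2\tau_xc_j+na_n\mm_j\tau_xb_j$, where
$b_j=c_j\,\eta_{e_j}(1-\eta_0)$ has mean $\widetilde b_j=\sigma_{j,j}$.

Expand the exponential as $e^s=1+s+O(s^2)$. The terms of order zero add
up to $-na_n\sum_{x,j}\mm_j\tau_xJ_j$, which vanishes by \eqref{grad}.
The remainder is $O(n^2s_j^2)=O(\epsilon_n^2)$ for each bond. As
$b_j\,(\eta_0-\eta_{e_j})=-b_j$, we obtain
\[
L^*_t\mathbf 1\simeq\sum_{x,j}s_j(x/n)\,
\big\{n^2\tau_xJ_j-na_n\mm_j\,\tau_xb_j\big\}.
\]
Insert \eqref{grad} for $J_j$. By Taylor's formula, \eqref{sj} and
$\sum_ym_{j,i}(y)=0$, the coefficient of $\tau_xg_{j,i}$ is
\[
n^2\sum_ym_{j,i}(y)\,s_j\Big(\frac{x-y}n\Big)
=-\sum_{k,y}y_k\,m_{j,i}(y)\,\partial_j\partial_k\lambda(x/n)
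+O(\epsilon_n/n).
\]
Also $na_ns_j=a_n\partial_j\lambda+O(1/n)$. Hence $V_t\simeq W$, where
\[
W=\sum_x\Big\{\sum_{j,k}(\partial_j\partial_k\lambda)\,\tau_xh_{j,k}
-\sum_j\mm_j\,(a_n\partial_j\lambda)\,\tau_xb_j
-(\partial_t\lambda)\,(\eta_x-u_x)\Big\}
\]
and the derivatives of $\lambda$ are evaluated at $x/n$. The
coefficients are bounded uniformly in $n$, so $W$ is a local sum of size
$1$. This proves the first assertion.

For the second, note that $\widehat W(\{z\})=\chi(u_z)E_\nu[\dd_zW]$.
Let $g$ be a cylinder function supported in $\Gamma$, and let
$\varphi:\T^d\to\R$ be bounded and Lipschitz, uniformly in $n$. At
bounded distance from $z$ the means of $\nu$ are $u_z+O(1/n)$, so by
\eqref{russo},
\begin{align*}
E_\nu\Big[\dd_z\sum_x\varphi(x/n)\,\tau_xg\Big]
&=\sum_{y\in\Gamma}\varphi\Big(\frac{z-y}n\Big)E_\nu[\tau_{z-y}\dd_yg]\\
&=\varphi(z/n)\,\widetilde g'(u_z)+O(1/n).
\end{align*}
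Take $\varphi=\partial_j\partial_k\lambda$ and
$\varphi=a_n\partial_j\lambda$. With all functions on $\T^d$ evaluated
at $z/n$,
\[
E_\nu[\dd_zW]=\sum_{j,k}D_{j,k}(u_z)\,\partial_j\partial_k\lambda
-\sum_j\mm_j\,a_n\sigma'_{j,j}(u_z)\,\partial_j\lambda
-\partial_t\lambda+O(1/n).
\]
Now $D(u_z)=D(\alpha_0)+O(\epsilon_n)$ and, because
$\sigma'(\alpha_0)=0$,
$a_n\sigma'(u_z)=\sigma''(\alpha_0)\,v+O(\epsilon_n)$. Together with
\eqref{lam}, this shows that $E_\nu[\dd_zW]$ equals
\[
\frac{\epsilon_n}{\chi(\alpha_0)}\Big\{
\sum_{j,k}D_{j,k}(\alpha_0)\,\partial_j\partial_kv
-\sum_j\mm_j\,\sigma''_{j,j}(\alpha_0)\,v\,\partial_jv
-\partial_tv\Big\}+O(\kappa_n).
\]
The expression in braces vanishes by \eqref{beq2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{emy1} R. Esposito, R. Marra, H.-T. Yau: Diffusive limit of
asymmetric simple exclusion. Rev. Math. Phys. {\bf 6}, 1233--1267
(1994).

\bibitem{emy2} R. Esposito, R. Marra, H.-T. Yau: Navier--Stokes
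equations for stochastic particle systems on the lattice. Commun. Math.
Phys. {\bf 182}, 395--456 (1996).

\bibitem{jlt} M. Jara, C. Landim, K. Tsunoda: Derivation of viscous
Burgers equations from weakly asymmetric exclusion processes,
arXiv:1902.08016 (2019).

\bibitem{jm} M. Jara, O. Menezes: Non-equilibrium fluctuations of
interacting particle systems, arXiv:1810.09526 (2018).

\bibitem{lsu} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Uraltseva:
{\it Linear and quasilinear equations of parabolic type}, Translations
of Mathematical Monographs {\bf 23}, American Mathematical Society,
Providence, 1968.

\bibitem{ls} C. Landim, S. Sethuraman: Non-equilibrium fluctuations of
gradient exclusion processes in dimension $d\le3$, arXiv:2609.37897
(2026).

\bibitem{m1} K. Marton: A simple proof of the blowing-up lemma. IEEE
Trans. Inform. Theory {\bf 32}, 445--446 (1986).

\bibitem{m2} K. Marton: A measure concentration inequality for
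contracting Markov chains. Geom. Funct. Anal. {\bf 6}, 556--571 (1996).

\bibitem{mtx} P. van Meurs, K. Tsunoda, L. Xu: Incompressible limit for
weakly asymmetric simple exclusion processes coupled through collision,
arXiv:2402.10375 (2024).

\bibitem{yau} H.-T. Yau: Relative entropy and hydrodynamics of
Ginzburg--Landau models. Lett. Math. Phys. {\bf 22}, 63--80 (1991).

\bibitem{zhao} L. Zhao: Nonequilibrium fluctuations and moderate
deviations for the occupation time of the SSEP with Glauber dynamics,
arXiv:2604.10509 (2026).

\end{thebibliography}
\end{document}
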